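\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\md}{\mathfrak d}
\newcommand{\al}{\alpha}
\newcommand{\Ups}{\Upsilon}
\newcommand{\les}{\lesssim}
\newcommand{\dt}{\partial_t}
\newcommand{\ind}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Global dynamics of the fractional hyperbolic $\Phi^4_3$-model revisited]
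{A short proof of global well-posedness and invariance for the fractional
hyperbolic $\Phi^4_3$-model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Tzvetkov, and Wang (2023) proved that the stochastic damped cubic wave
equation on $\T^3$ with dispersion $(1-\Delta)^\al$, $1<\al\le\frac32$, is almost
surely globally well-posed with respect to its Gibbs measure, and that this measure
is invariant. We give a short self-contained proof in the same range, including the
construction of the measure. We first show that a translation invariant random
potential in a finite Wiener chaos acts boundedly between Fourier restriction spaces
as soon as one second moment is finite. We then use Wick products to derive all the
required second moments from a single two-wave counting estimate. Finally, a
concentration inequality transfers the Gaussian theory to the Gibbs measure. Random
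tensors, higher order counting estimates, and $\ell^2$-decoupling are not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Bourgain \cite{Bo94,Bo96} showed that an invariant measure can replace a
conservation law in the construction of global solutions to a dispersive equation.
For wave equations in three dimensions, this program meets two obstacles. The
solutions are so rough that the local theory needs multilinear dispersive smoothing,
and the Gibbs measure may be singular with respect to the Gaussian measure under
which the local theory is developed. These obstacles were overcome by Bringmann
\cite{Br1,Br2} for Hartree nonlinearities (see also \cite{OOT1}), by
Oh-Okamoto-Tolomeo \cite{OOT2} for the quadratic nonlinearity, and by
Bringmann-Deng-Nahmod-Yue \cite{BDNY} for the deterministic cubic equation.
Oh-Wang-Zine \cite{OWZ} developed the local theory of the stochastic cubic equation
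with slightly smoothed noise.

This paper concerns the \emph{fractional hyperbolic $\Phi^4_3$-model}
\begin{equation}\label{model}
\dt^2u+\dt u+(1-\Delta)^\al u+u^3=\sqrt2\,\xi
\end{equation}
on $\T^3=(\R/2\pi\Z)^3$, where $u$ is real-valued and $\xi$ is a space-time white
noise. Liu-Tzvetkov-Wang \cite{LTW} constructed the invariant Gibbs dynamics of the
renormalized equation for all $1<\al\le\frac32$. This includes the range
$\al\le\frac98$, in which the measure is singular. Their proof uses Strichartz
estimates derived from $\ell^2$-decoupling \cite{BoD}, counting estimates for cubic,
quintic, and septic stochastic terms, and the random tensor estimate of
Deng-Nahmod-Yue \cite{DNY}. Kaneshiro \cite{Kan} has since simplified the proof of
the abstract tensor estimate, and Liu \cite{Liu} has built on \cite{LTW} to prove
weak universality in the singular range. Our aim is to prove the global
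well-posedness and invariance theorem of \cite{LTW} without any of these three tools.

\subsection{The fractional $\Phi^4_3$-measure}
Let $\mu_\al$ be the centered Gaussian measure with covariance $(1-\Delta)^{-\al}$,
so that $\mu_0$ is the white noise measure. Let $\pi_N$ be the projection onto the
frequencies $\{|n|_\infty\le N\}$, and let $\sigma_N$ be the variance of $\pi_Nu(x)$
under $\mu_\al$. We write $H_k(\,\cdot\,;\sigma)$ for the Hermite polynomials and
abbreviate $H_k^N=H_k(\,\cdot\,;\sigma_N)$:
\[
H_2^N(x)=x^2-\sigma_N,\qquad H_3^N(x)=x^3-3\sigma_Nx,\qquad
H_4^N(x)=x^4-6\sigma_Nx^2+3\sigma_N^2.
\]
The truncated Gibbs measure is the probability measure
\[
d\rho_N\propto e^{-\mathcal R_N(u)}d\mu_\al(u),\qquad
\mathcal R_N(u)=\frac14\int_{\T^3}H_4^N(\pi_Nu)\,dx .
\]

\begin{theorem}\label{THM:measure}
Let $1<\al\le\frac32$ and $\varepsilon>0$. The sequence $\rho_N$ has a weak limit
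$\rho$ on $H^{\al-\frac32-\varepsilon}(\T^3)$.
\end{theorem}

This is the measure of \cite[Theorem~1.1]{LTW}. The additional constant introduced
there for $\al\le\frac98$ cancels upon normalization.

\subsection{Fractional hyperbolic $\Phi^4_3$-model}
The equation \eqref{model} is interpreted through the renormalized truncations
\begin{equation}\label{trunc}
\dt^2u_N+\dt u_N+(1-\Delta)^\al u_N+\pi_NH_3^N(\pi_Nu_N)=\sqrt2\,\xi,
\qquad N\in\mathbb N.
\end{equation}
We write $\vec u=(u,\dt u)$ and $\vec H^r=H^r(\T^3)\times H^{r-\al}(\T^3)$. The
following is \cite[Theorem~1.3]{LTW}.

\begin{theorem}\label{THM:main}
Let $1<\al\le\frac32$, $T>0$, and $\varepsilon>0$. Take initial data with law
$\rho\otimes\mu_0$, independent of $\xi$, and let $u_N$ solve \eqref{trunc} with
these data. Almost surely, the whole sequence $\vec u_N$ has a limit $\vec u$ in
$C([0,T];\vec H^{\al-\frac32-\varepsilon})$. For each $t\in[0,T]$, the law of
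$\vec u(t)$ is $\rho\otimes\mu_0$.
\end{theorem}

As in \cite{OPTz,Br2,OWZ,LTW}, we subtract from $u_N$ the linear solution and the
cubic Picard iterate, and we estimate the remainder in a Fourier restriction space.
The proof differs from that of \cite{LTW} in four places.

\begin{enumerate}
\item[1.] \emph{Random operators.} A product of two waves sees a potential only on a
neighborhood of the characteristic surface. If the potential is translation invariant
in law, its Fourier restriction to that neighborhood is almost as small in
$L^\infty_x$ as in $L^2_x$. An operator bound thus follows from a second moment
(Lemma~\ref{LEM:mult}). This replaces the deterministic and the random tensor
estimates.

\item[2.] \emph{Higher order stochastic terms.} We write the quartic, quintic, and
septic terms as Wick products whose coefficients are needed only in $L^2$
(Proposition~\ref{PROP:moments}). Only two waves are ever counted. The same
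computation gives the stochastic estimates for the measure, and the same count gives
the only Strichartz estimate that we use.

\item[3.] \emph{The Gibbs measure.} No stochastic term is estimated under $\rho_N$.
Instead, we show that a set of large Gaussian measure, enlarged by a ball of
$H^{\al/2}$, has large $\rho_N$-measure (Proposition~\ref{PROP:conc}). The
enlargement becomes initial data for the remainder.

\item[4.] \emph{The deterministic theory.} We use a modulation exponent below
$\frac12$, so that sharp time cutoffs are harmless. One Gronwall lemma then gives the
local bound, the global bound, and stability, with no fixed point or gluing argument.
\end{enumerate}

Several ideas are taken from earlier work. The counting lemma is a variant of
\cite[Lemma~4.15]{Br2} and \cite[Lemma~3.1]{LTW}. The variational method and its
change of drift are due to Barashkov-Gubinelli \cite{BG}, and we use them in the form
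of \cite{OOT1,LTW}. Treating Gibbsian data as Gaussian data plus a smoother term goes
back to \cite{Br1,Br2}. Our concentration inequality is an analogue of Borell's
\cite{Bor}, with a proof in the spirit of \cite{Mar,Leh}. Malliavin calculus has been
used to avoid diagrams for parabolic equations in \cite{FG,LOTT}. The exponential
time weight comes from \cite{OOT2,LTW}, and the tame estimate from \cite{LTW}. The
nonlinear smoothing argument and the passage to the limit in Section~\ref{SEC:global}
follow \cite{BDNY,LTW}.

\begin{remark}
No result of \cite{LTW} is used. Besides textbook Fourier analysis and probability,
we quote only hypercontractivity, the product formula for multiple Wiener integrals,
the Bou\'e-Dupuis formula, and the invariance of Gibbs measures for
finite-dimensional Langevin equations. The paper \cite{LTW} also determines when
$\rho$ is equivalent or singular to $\mu_\al$, and it proves weak universality for
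$\frac98<\al<\frac32$. We neither use nor reprove those separate results. Our
argument does not reach $\al=1$.
\end{remark}

\subsection{Organization of the paper}
Section~\ref{SEC:basic} collects elementary tools, and Section~\ref{SEC:count}
contains the counting estimate. The stochastic estimates are in
Section~\ref{SEC:sto}. Section~\ref{SEC:Gibbs} proves the concentration inequality
and Theorem~\ref{THM:measure}. Section~\ref{SEC:det} is deterministic, and
Section~\ref{SEC:global} completes the proof of Theorem~\ref{THM:main}.

\section{Notations and basic lemmas}\label{SEC:basic}

Fix $\al$, $T$, $\varepsilon$ and put $r=\al-\frac32-\varepsilon$. We choose $a$,
$\beta$, $s$, $b$, in this order, such that
\begin{equation}\label{param}
\begin{gathered}
1<a<\al,\qquad \tfrac32-a<\beta<\tfrac12,\qquad
\tfrac12+\beta(\al-1)<s<\tfrac\al2,\\
\max\big(1-s,\tfrac14+\tfrac\beta2\big)<b<\tfrac12 .
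\end{gathered}
\end{equation}
Constants may depend on these parameters, but not on the cutoffs $M,N$ unless
indicated. We omit powers of $2\pi$ in Fourier identities. The letters $K,D$ denote
dyadic integers, and $L^4_{t_0}=L^4([0,t_0]\times\T^3)$.

\subsection{Convolution and product inequalities}
We often use the elementary bounds
\begin{equation}\label{conv}
\sum_{n\in\Z^3}\jb n^{-p}\jb{k-n}^{-q}\les
\begin{cases}
\jb k^{3-p-q}&\text{if } p,q<3<p+q,\\
\jb k^{-q}&\text{if } 0\le q\le3<p,
\end{cases}
\end{equation}
and their analogues on $\R$, with $3$ replaced by $1$. Let $P_K$ be the smooth
Littlewood-Paley projections on $\T^3$, and set
$\|f\|_{\B^{-\gamma}}=\sum_KK^{-\gamma}\|P_Kf\|_{L^\infty}$.

\begin{lemma}\label{LEM:prod}
For $\gamma>0$,
\[
\Big|\int_{\T^3}f\,f_1f_2f_3\,dx\Big|\les\|f\|_{\B^{-\gamma}}
\sum_{i=1}^3\|f_i\|_{H^\gamma}\prod_{j\ne i}\|f_j\|_{L^4}.
\]
\end{lemma}

\begin{proof}
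Consider the contribution of $P_Kf$. For $K\les1$, use H\"older's inequality.
Otherwise, split each $f_i$ smoothly at frequency $K/100$. The product of the three
low parts is orthogonal to $P_Kf$. Every other term contains a high part, whose
$L^2$-norm is $\les K^{-\gamma}\|f_i\|_{H^\gamma}$, and we put the other two factors
in $L^4$.
\end{proof}

\subsection{Fourier restriction norm method}
Let $\omega(n)=\jb n^\al$ and $\md(\tau,n)=\jb{|\tau|-\omega(n)}$. Following
\cite{Bo93}, we define on $\R\times\T^3$
\[
\|v\|_{X^{\gamma,\delta}}=\|\jb n^\gamma\md^\delta\,\widehat v\,\|_{L^2_\tau\ell^2_n},
\qquad X=X^{s,b},\qquad X'=X^{-s,-b}.
\]
We write $\|V\|_{\mathcal M}$ for the norm of $v\mapsto Vv$ from $X$ to $X'$. Let
$\cE$ be the Banach space of functions $u$ with $\vec u\in C([0,T];\vec H^r)$.

The Duhamel operator is the space-time convolution $\I g=G*g$, where $G$ has spatial
Fourier coefficients
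\[
\ind_{\{t\ge0\}}e^{-t/2}\frac{\sin(t\tilde\omega(n))}{\tilde\omega(n)},\qquad
\tilde\omega=\sqrt{\omega^2-\tfrac14}.
\]
We denote by $\W h=(\dt G+G)*_xh$ the free damped wave with data $(h,0)$. The map
$\W:H^r\to\cE$ is bounded. Since $\tilde\omega\sim\omega$ and
$|\tilde\omega-\omega|\le1$, integrating exponentials gives
\begin{equation}\label{kernel}
\omega|\widehat{\ind_JG}|+|\widehat{\ind_J\dt G}|\les\md^{-1},\qquad
\omega|\widehat{e^{-\lambda t}G}|\les(\lambda+\md)^{-1},
\end{equation}
uniformly over intervals $J\subset\R$ and $\lambda\ge0$.

\begin{lemma}\label{LEM:lin}
\textup{(i)} We have $X\subset L^4_tH^s_x$. Multiplication by a function $\phi(t)$
has norm $\les\|\phi\|_{L^\infty}+\operatorname{Var}\phi$ on $X$ and on $X'$, where
$\operatorname{Var}$ is the total variation.

\noindent\textup{(ii)} We have
$\|\I g\|_{X^{\al/2,b}}+\|\I g\|_{\cE}\les\|g\|_{X'}$ and
$\|\ind_{[0,T]}\W h\|_{X^{\al/2,b}}\les\|h\|_{H^{\al/2}}$.
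\end{lemma}

\begin{proof}
(i) We have $\|v\|_X\le\|e^{\mp it\jb\nabla^\al}v\|_{H^b_tH^s_x}$, with equality if
$\widehat v$ is supported in $\{\pm\tau\ge0\}$. Split $v$ according to the sign of
$\tau$. As $\frac14<b<\frac12$, we have $H^b(\R)\subset L^4(\R)$, and indicators of
half-lines are uniformly bounded multipliers on $H^b(\R)$. Up to a constant, $\phi$
is an integral of such indicators against $d\phi$. The bound on $X'$ follows by
duality.

(ii) By \eqref{kernel}, $(\I,\dt\I)$ maps $X'$ to $X^{\al-s,1-b}\times X^{-s,1-b}$.
This space embeds in $C_t\vec H^{\al-s}$ because $1-b>\frac12$, and
$\al-s>\frac\al2$. The last bound follows from \eqref{kernel} and
$\int\md^{2b-2}d\tau\les1$.
\end{proof}

\begin{lemma}[Gronwall lemma]\label{LEM:Gron}
Let $v\in X$ and $g\in X'$ be supported in $J=[0,t_0]$, with $v=f-\pi_N\I g$ on $J$.
Suppose that, for some $A\ge0$ and $B\ge1$,
\[
\|e^{-\lambda t}g\|_{X'}\le A+B\|e^{-\lambda t}v\|_X\qquad\text{for all }\lambda\ge0.
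\]
Then $\|v\|_X\le C\exp\big(Ct_0B^{1/(1-2b)}\big)(\|f\|_X+A)$.
\end{lemma}

\begin{proof}
By \eqref{kernel} and $2s<\al$, convolution with $e^{-\lambda t}G$ maps $X'$ to $X$
with norm $\les\lambda^{2b-1}$. Hence Lemma~\ref{LEM:lin}(i) gives
\[
\|e^{-\lambda t}v\|_X\les\|f\|_X+\lambda^{2b-1}\big(A+B\|e^{-\lambda t}v\|_X\big).
\]
Take $\lambda=CB^{1/(1-2b)}$, absorb the last term, and multiply by
$\ind_Je^{\lambda t}$.
\end{proof}

\subsection{Tools from stochastic analysis}
We refer to \cite[Chapter~1]{Nua} for the facts recalled here. By hypercontractivity,
all $L^p(\Omega)$-norms, $2\le p<\infty$, are equivalent on Wiener chaoses of bounded
order. By Minkowski's inequality, this also holds for Hilbert space valued variables.

We call a random field \emph{homogeneous} if its values lie in the chaoses of order
at most $9$ and its law is invariant under spatial translations. The fields to which
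we apply this notion, and their differences, are built from one Gaussian field by
translation invariant operations, so they are all homogeneous. The next lemma is
standard; compare \cite{MWX}.

\begin{lemma}\label{LEM:hom}
Let $f$ be a homogeneous field on $\T^3$, $2\le p<\infty$, and $\delta>0$. If $f$ has
frequencies $O(K)$, then
$\|f\|_{L^p(\Omega;L^\infty)}\les K^\delta\|f\|_{L^2(\Omega;L^2)}$. In general,
\[
\|f\|_{L^p(\Omega;\B^{-\gamma-\delta})}\les\|f\|_{L^2(\Omega;H^{-\gamma})}.
\]
\end{lemma}

\begin{proof}
We may assume $p>3/\delta$. Bernstein's inequality gives
$\|f\|_{L^\infty}\les K^{3/p}\|f\|_{L^p}$. For each $x$, we have
$\|f(x)\|_{L^p(\Omega)}\les\|f(x)\|_{L^2(\Omega)}\sim\|f\|_{L^2(\Omega;L^2)}$. This
proves the first bound. For the second, apply it to $P_Kf$ with $\delta/2$ and sum.
\end{proof}

The \emph{spectral density} $S_V$ of a real centered stationary field $V$, on $\T^3$
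or on $\R\times\T^3$, is the Fourier transform of its covariance. It is even, and
\begin{equation}\label{spec}
\E\Big|\int fV\Big|^2=\int|\widehat f\,|^2S_V
\end{equation}
for deterministic $f\in L^1$. Integrals over frequencies include the sum over $n$.

The Wick product is defined on multiple Wiener integrals by
$I_j(\varphi)\diamond I_l(\psi)=I_{j+l}(\varphi\otimes\psi)$. Let $z=I_1(e)$ have
variance $\sigma$, and let $\partial$ be the Malliavin derivative in the direction
$e$. It is a derivation, and $\partial z'=\E[zz']$ for $z'$ in the first chaos. For
$f$ in a finite sum of chaoses, the product formula \cite[Proposition~1.1.3]{Nua}
reads
\begin{equation}\label{wick}
fz=f\diamond z+\partial f,\qquad
fH_2(z;\sigma)=f\diamond H_2(z;\sigma)+2\,\partial f\diamond z+\partial^2f.
\end{equation}

\subsection{On the truncated dynamics}\label{SUB:trunc}
We encode the data and the noise in the solution $z\in\cE$ of the linear equation
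$\dt^2z+\dt z+(1-\Delta)^\al z=\sqrt2\,\xi$. Let $\PP$ and $\PP_N$ be the laws of $z$
on $\cE$ when the data have laws $\mu_\al\otimes\mu_0$ and $\rho_N\otimes\mu_0$,
respectively. The equation \eqref{trunc} becomes
\begin{equation}\label{mild}
u_N=z-\pi_N\I\big(\ind_{[0,T]}H_3^N(\pi_Nu_N)\big).
\end{equation}
For any $z\in\cE$, this is an ordinary differential equation for $y=u_N-z$ in the
finite-dimensional space $E_N=\pi_NL^2(\T^3)$. For $C(N)$ large, the energy
\[
e=\tfrac12\|\dt y\|_{L^2}^2+\tfrac12\|y\|_{H^\al}^2+\mathcal R_N(z+y)+C(N)
\]
satisfies $e'\le\int H_3^N(\pi_Nu_N)\,\pi_N\dt z\,dx\les_N\|z\|_\cE\,e$. Hence the
solution exists on $[0,T]$, and $z\mapsto u_N(z)$ is continuous on $\cE$.

Under $\PP_N$, the process $\vec u_N$ is stationary with marginal
$\rho_N\otimes\mu_0$. Indeed, $\pi_Nu_N$ solves the Langevin equation in $E_N$ with
potential $\frac12\|u\|_{H^\al}^2+\mathcal R_N(u)$, started from its Gibbs measure.
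The other modes are independent linear oscillators in equilibrium. See
\cite[Proposition~5.1]{ORTz} for this classical argument.

\section{An integer lattice counting estimate}\label{SEC:count}

\subsection{Counting two waves}

\begin{lemma}\label{LEM:count}
Let $0<\gamma<1$ and $k\in\Z^3$. Put $\Phi_\pm(n)=\omega(n-k)\pm\omega(n)$ and
\[
\Lambda=\{n\in\Z^3:K\le\jb n<2K,\ |n|\le|n-k|\},\qquad
L_+=K,\qquad L_-=\min(K,\jb k).
\]
Then, uniformly in $k$, $K$, and $\tau\in\R$,
\[
\sum_{n\in\Lambda}\jb{\tau-\Phi_\pm(n)}^{-\gamma}\les K^3L_\pm^{-\gamma}.
\]
\end{lemma}

\begin{proof}
It suffices to show that $\Phi_\pm$ maps $O(K^3/L_\pm)$ points of $\Lambda$ into any
unit interval. Indeed, the $j$-th largest term of the sum is then
$\les(jL_\pm/K^3)^{-\gamma}$, and there are $O(K^3)$ terms.

We use the following observation. Let $R\ge1$ and let $\Lambda'\subset\Z^3$ have
diameter $O(R)$. Suppose that $|\nabla\Phi|\gtrsim g$ on $\Lambda'$ and that
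$|\nabla^2\Phi|\les g/R$ within distance $R/2$ of $\Lambda'$. Then $\Phi$ maps
\begin{equation}\label{lines}
O\big(R^2(1+g^{-1})\big)
\end{equation}
points of $\Lambda'$ into any unit interval. To see this, cover $\Lambda'$ by $O(1)$
cubes of side $cR$ centered in $\Lambda'$, with $c$ small. On each cube, some partial
derivative of $\Phi$ has modulus $\gtrsim g$, and we count along the $O(R^2)$ lattice
lines in that direction.

Since $\nabla^2\omega(\eta)\ge\al(\al-1)\jb\eta^{\al-2}\mathrm{Id}$ on $\R^3$, we have
\[
|\nabla\omega(\eta)-\nabla\omega(\eta')|
\gtrsim(\jb\eta+\jb{\eta'})^{\al-2}|\eta-\eta'|.
\]
Considering $|k|\le8K$ and $|k|>8K$ separately, we find for $n\in\Lambda$ that
\[
|\nabla\Phi_-(n)|\gtrsim K^{\al-2}\min(K,|k|),\qquad
|\nabla\Phi_+(n)|\gtrsim K^{\al-2}\min(K,|2n-k|).
\]
Within distance $K/2$ of $\Lambda$, we have $|\nabla^2\Phi_\pm|\les K^{\al-3}L_\pm$.
For $\Phi_-$ and $|k|\le K/4$, this uses the mean value theorem.

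For $\Phi_-$, the case $k=0$ is trivial. Otherwise, apply \eqref{lines} with $R=K$
and $g=K^{\al-2}L_-\ge L_-/K$. For $\Phi_+$, discard the possible point $n=k/2$, and
split $\Lambda$ according to $R\le\min(K,|2n-k|)<2R$ with $R\le K$ dyadic. Then
\eqref{lines} with $g=K^{\al-2}R\ge R/K$ gives $O(KR)$ points in each piece, and
$O(K^2)$ in total.
\end{proof}

\subsection{Two consequences}
The first consequence is a Strichartz estimate, obtained by the argument of
\cite{Bo93}.

\begin{lemma}\label{LEM:L4}
We have $\|v\|_{L^4(\R\times\T^3)}\les\|v\|_X$.
\end{lemma}

\begin{proof}
By splitting and conjugation, we may assume that $\widehat v$ is supported in
$\{\tau\ge0\}$. With $w_0=\jb n^{-2s}\jb{\tau-\omega(n)}^{-2b}$, the Cauchy-Schwarz
inequality gives $\|v^2\|_{L^2}^2\les\|w_0*w_0\|_{L^\infty}\|v\|_X^4$. Integrate in
the time frequency by \eqref{conv}, and let $K$ be the size of the smaller spatial
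frequency. Lemma~\ref{LEM:count} with $\gamma=4b-1$ gives
$w_0*w_0\les\sum_KK^{4-4s-4b}\les1$.
\end{proof}

The second consequence is a list of convolution bounds. We need it in a wave setting
(W), with frequencies $(\tau,n)\in\R\times\Z^3$, and in a Gibbs setting (G), with
frequencies $n\in\Z^3$. Define
\begin{align*}
&\text{(W)}& w&=\jb n^{-1}\md^{-2\beta},& m&=\jb n^{-a}\md^{-1},& S&=\jb n^{-2a}\md^{-2},\\
&\text{(G)}& w&=\jb n^{-2},& m&=\jb n^{-2a},& S&=\jb n^{-2a}.
\end{align*}
Below, $w$ will be the weight of a norm, $m\le w$ will dominate a propagator, and $S$
will dominate a spectral density.

\begin{lemma}\label{LEM:conv}
In both settings,
\[
w*S\les\jb n^{-1},\quad m^2*S\les\jb n^{-2},\quad w*S*S\les1,\quad
\int\jb n^{-1}S+\int\jb n^{-2}(S*S)<\infty .
\]
In the setting \textup{(G)}, we also have $S*S*S\les1$.
\end{lemma}

\begin{proof}
In (G), the first two bounds follow from \eqref{conv}. In (W), integration in the
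time frequency gives
\[
w*S(\tau,k)\les\sum_{\pm,\pm}\ \sum_{n_1+n_2=k}\jb{n_1}^{-1}\jb{n_2}^{-2a}
\jb{\tau\pm\omega(n_1)\pm\omega(n_2)}^{-2\beta}.
\]
If the smaller of $\jb{n_1},\jb{n_2}$ has size $K$, the larger has size
$\max(K,\jb k)$. By Lemma~\ref{LEM:count} and \eqref{param}, the sum is
\[
\les\sum_K\frac{K^{3-2a}}{\max(K,\jb k)\min(K,\jb k)^{2\beta}}
\le\jb k^{-1}\sum_KK^{3-2a-2\beta}\les\jb k^{-1}.
\]
In $m^2*S=S*S$, one of the two frequencies has size at least $|k|/2$, and there
$S\les\jb k^{-1}w$. This gives the second bound.

In (W), we have $\int S\,d\tau\les\jb n^{-2a}$. In both settings, the first bound and
\eqref{conv} therefore give $w*S*S\les\sum_n\jb{k-n}^{-1}\jb n^{-2a}\les1$. The two
integrals are bounded by multiples of $\sum\jb n^{-1-2a}$ and $\sum\jb n^{1-4a}$,
which are finite since $a>1$. The last claim holds because $S\le w$.
\end{proof}

\section{Stochastic terms and random operators}\label{SEC:sto}

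In both settings, we put $\|f\|_\Y^2=\int w|\widehat f\,|^2$. Thus
$\Y=X^{-\frac12,-\beta}\subset X'$ in (W), and $\Y=H^{-1}$ in (G).

\subsection{Random operators}

\begin{lemma}\label{LEM:mult}
Let $V\in L^2(\Omega;L^2(\R\times\T^3))$ be homogeneous. Then, for $2\le p<\infty$,
\[
\|V\|_{L^p(\Omega;\mathcal M)}\les_p\|V\|_{L^2(\Omega;\Y)}.
\]
\end{lemma}

\begin{proof}
By duality, we must estimate $\iint Vv_1v_2$ for $\|v_1\|_X,\|v_2\|_X\le1$. Decompose
$v_i$ by sharp Fourier cutoffs into pieces with $\jb n\sim K_i$ and $\md\sim D_i$.
Consider one pair of pieces, still denoted by $v_1,v_2$. We may assume $K_1\ge K_2$,
and we put $D=\max(D_1,D_2)$.

The Cauchy-Schwarz inequality in $\tau$ gives
$\|v_i\|_{L^\infty_tL^2_x}\les D_i^{1/2}\|v_i\|_{L^2_{t,x}}$. Using this for the
piece with the smaller $D_i$, we get
\[
\|v_1v_2\|_{L^2_tL^1_x}\les(K_1K_2)^{-s}D^{\frac12-2b}.
\]
If $(\tau_i,n_i)$ lies in the support of $\widehat v_i$, then
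\[
\md(\tau_1+\tau_2,n_1+n_2)\les D_1+|\tau_2|+|\omega(n_1+n_2)-\omega(n_1)|
\les DK_2K_1^{\al-1}.
\]
We may therefore replace $V$ by its sharp Fourier restriction $V_\Sigma$ to
\[
\Sigma=\{\jb n\le CK_1,\ \md\le CDK_2K_1^{\al-1}\}.
\]
Summing over the pieces, we obtain the pathwise bound
\[
\|V\|_{\mathcal M}\les\sum_{K_1\ge K_2}\sum_{D_1,D_2}
(K_1K_2)^{-s}D^{\frac12-2b}\|V_\Sigma\|_{L^2_tL^\infty_x}.
\]
For each $t$, the field $V_\Sigma(t)$ is homogeneous. By Minkowski's inequality and
Lemma~\ref{LEM:hom},
\[
\|V_\Sigma\|_{L^p(\Omega;L^2_tL^\infty_x)}
\les K_1^\delta\|V_\Sigma\|_{L^2(\Omega;L^2_{t,x})}
\les K_1^{\frac12+\delta}(DK_2K_1^{\al-1})^\beta\|V\|_{L^2(\Omega;\Y)}.
\]
The resulting exponents of $K_1$, $K_2$, and $D$ are
$\frac12+\beta(\al-1)-s+\delta$, $\beta-s$, and $\beta+\frac12-2b$. By \eqref{param},
all three are negative for small $\delta$.
\end{proof}

\subsection{Wick products}

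\begin{lemma}\label{LEM:wick}
In either setting, let $V$ be a stationary field in the chaos of order
$l\in\{1,2\}$. Let $f$ be a field in the chaoses of order at most $6$, supported in
$\{0\le t\le T\}$ in the setting \textup{(W)}. Then
\[
\E\|f\diamond V\|_\Y^2\les\|w*S_V\|_{L^\infty}\,\E\|f\|_{L^2}^2.
\]
\end{lemma}

\begin{proof}
By orthogonality, we may assume that $f$ lies in a single chaos, of order $j$. Let
$\widetilde V$ be a copy of $V$ that is independent of $f$. The variables
$\widehat{f\diamond V}(\zeta)$ and $\widehat{f\widetilde V}(\zeta)$ are given by the
same kernel. Since symmetrization does not increase the norm of a kernel, the It\^o
isometry and \eqref{spec} give
\[
\E|\widehat{f\diamond V}(\zeta)|^2\le\binom{j+l}{l}\E|\widehat{f\widetilde V}(\zeta)|^2
\les\int\E|\widehat f(\zeta')|^2S_V(\zeta-\zeta')\,d\zeta'.
\]
Multiply by $w(\zeta)$ and integrate.
\end{proof}

\subsection{Stochastic terms}\label{SUB:terms}
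In the setting (W), let $z=\sqrt2\,\I\xi$, with $\xi$ a white noise on
$\R\times\T^3$. This is the stationary linear solution. Its spectral density is
$2|\widehat G|^2$, and its restriction to $[0,T]$ has law $\PP$. We put $z_N=\pi_Nz$
and
\begin{equation}\label{PsiW}
\Psi_N^{t_0}=\pi_N\I\big(\ind_{[0,t_0]}H_3^N(z_N)\big)\quad(0<t_0\le T),
\qquad\Psi_N=\Psi_N^T.
\end{equation}
In the setting (G), let $Y(t)$ be a Brownian motion with covariance
$t(1-\Delta)^{-\al}$. We put $Y_N=\pi_NY$, $z_N=Y_N(1)$, and
\begin{equation}\label{PsiG}
\psi_N(t)=\int_0^t\pi_N(1-\Delta)^{-\al}H_3(Y_N(t');t'\sigma_N)\,dt',
\qquad\Psi_N=\psi_N(1).
\end{equation}
In both settings, we define
\begin{equation}\label{ZVF}
Z_N=z_N-\Psi_N,\qquad V_N=H_2^N(Z_N),\qquad F_N=H_3^N(Z_N)-H_3^N(z_N).
\end{equation}
In (W), these three fields are set to zero for $t\notin[0,T]$.

We call a sequence $f_N$ in a normed space \emph{fast} if, for some $\kappa>0$, we
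have $\|f_N\|\les1$ and $\|f_N-f_M\|\les M^{-\kappa}$ whenever $N\ge M$.

\begin{proposition}[Second moments]\label{PROP:moments}
In both settings, $V_N$ and $F_N$ are fast in $L^2(\Omega;\Y)$, $Z_N$ is fast in
$L^2(\Omega;H^{-1/2})$, and $\Psi_N(x)$ is fast in $L^2(\Omega)$. In \textup{(W)},
the last two statements hold at each time, uniformly on $[0,T]$. The last one also
holds for $\Psi_N^{t_0}$, uniformly in $t_0$.
\end{proposition}

\begin{proof}
\textbf{Step 1: Wick powers.} Let $\kappa=\al-a$, let $C_N$ be the covariance of
$z_N$, and let $S_N=\widehat{C_N}$. Then $S_N\les S$ and
$0\le S_N-S_M\les M^{-2\kappa}S$. The covariance between $z_N$ and $z_M$ is $C_M$.
Hence $H_l^N(z_N)$ and $H_l^N(z_N)-H_l^M(z_M)$ have spectral densities
\begin{equation}\label{densities}
l!\,S_N^{*l}\les S^{*l}\qquad\text{and}\qquad
l!\,(S_N^{*l}-S_M^{*l})\les M^{-2\kappa}S^{*l}.
\end{equation}

\textbf{Step 2: The cubic term and its contractions.} Fix a point, and let $\partial$
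be the derivative in \eqref{wick} associated with the value of $z_N$ at that point.
Put $\Psi_N'=\partial\Psi_N$ and $\Psi_N''=\partial^2\Psi_N$ there. In (W), at time
$t$, the fields $\Psi_N$, $\Psi_N'$, $\Psi_N''$ equal
\begin{equation}\label{contr}
g_N*H_3^N(z_N),\qquad3(g_NC_N)*H_2^N(z_N),\qquad6(g_NC_N^2)*z_N,
\end{equation}
where $g_N=\ind_{[t-T,t]}\pi_NG$. For $\Psi_N^{t_0}$, replace $T$ by $t_0$. In (G),
take $g_N=C_N$, use the Wick powers of $Y_N(t')$ in \eqref{contr}, and integrate over
$t'\in[0,1]$ with the weights $1$, $t'$, $(t')^2$. Since $Y(t')$ has the law of
$\sqrt{t'}\,Y(1)$, Minkowski's inequality reduces this case to \eqref{contr} as well.

In both settings, $|\widehat g_N|\les m$ and
$|\widehat g_N-\widehat g_M|\les M^{-\kappa}m$; in (W), this follows from
\eqref{kernel}. By \eqref{spec}, \eqref{densities}, $m\le w$, and
Lemma~\ref{LEM:conv},
\begin{align*}
\E|\Psi_N(x)|^2&\les\int m^2S^{*3}=\int(m^2*S)(S*S)\les\int\jb n^{-2}(S*S)\les1,\\
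\E|\Psi_N'(x)|^2&\les\int(m*S)^2(S*S)\les\int\jb n^{-2}(S*S)\les1,\\
\E\|\Psi_N''\|_{H^{-1/2}}^2+\E\|z_N\|_{H^{-1/2}}^2
&\les\int\jb n^{-1}\big((m*S*S)^2+1\big)S\les1 .
\end{align*}
In a difference of two cutoffs, either the kernel or the Wick power is replaced by a
difference. The same bounds then hold with the factor $M^{-2\kappa}$, so all four
sequences are fast. By H\"older's inequality and hypercontractivity, every polynomial
in $\Psi_N(x)$ and $\Psi_N'(x)$ is also fast in $L^2(\Omega)$.

\textbf{Step 3: Higher order terms.} We drop the index $N$. Expanding \eqref{ZVF}
gives
\[
V=H_2(z)-2\Psi z+\Psi^2,\qquad F=-3\Psi H_2(z)+3\Psi^2z-\Psi^3.
\]
By \eqref{wick} and $\partial(\Psi^2)=2\Psi\Psi'$, these identities become
\begin{align*}
V&=1\diamond H_2(z)-2\Psi\diamond z+(\Psi^2-2\Psi'),\\
F&=-3\Psi\diamond H_2(z)+(3\Psi^2-6\Psi')\diamond z+(6\Psi\Psi'-\Psi^3)-3\Psi''.
\end{align*}
In (W), we attach the factor $\ind_{[0,T]}$ to the coefficients. By Step 2, the terms
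without a Wick product are fast in $L^2(\Omega;\Y)$, since $w\le\jb n^{-1}$. The
coefficients of the Wick products are fast in $L^2(\Omega;L^2)$. The Wick products are
therefore fast in $L^2(\Omega;\Y)$, by bilinearity, Lemma~\ref{LEM:wick},
\eqref{densities}, and the bounds $w*S\les1$ and $w*S*S\les1$.
\end{proof}

The formulas \eqref{PsiW} and \eqref{ZVF} make sense for every $z\in\cE$. They define
the enhanced data set $\Xi_N(z)=(\Psi_N,Z_N,V_N,F_N)$, which we measure by
\[
\|(\Psi,Z,V,F)\|=\|\Psi\|_\cE+\|\Psi\|_{L^4_T}+\|Z\|_{L^4_t\B^{-s}}
+\|V\|_{\mathcal M}+\|F\|_{X'}.
\]
Each $\Xi_N$ is continuous on $\cE$, as it involves finitely many modes and
$\|V\|_{\mathcal M}\les\|V\|_{L^\infty}$.

\begin{proposition}[Enhanced data set]\label{PROP:data}
There is $0<\theta\le\frac\al2-s$ such that the lower semicontinuous function
\[
Q(z)=\sup_N\|\Xi_N(z)\|+\sup_{N\ge M}M^\theta\|\Xi_N(z)-\Xi_M(z)\|
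\]
has finite moments of all orders under $\PP$. The moments of
$\|\Psi_N^{t_0}\|_{L^4_T}$ under $\PP$ are bounded uniformly in $N$ and $t_0$.
\end{proposition}

\begin{proof}
We claim that $\Xi_N$ is fast in $L^p(\PP)$ for every $p<\infty$, with $\kappa$
independent of $p$. For all components except $\|\Psi\|_\cE$, this follows from
Proposition~\ref{PROP:moments}, hypercontractivity, Lemma~\ref{LEM:hom}, and
Lemma~\ref{LEM:mult}. So does the statement about $\Psi_N^{t_0}$.

At a fixed time, $z(t)$ has law $\mu_\al$. By \eqref{densities} and
Lemma~\ref{LEM:conv} in the setting (G), the $n$-th Fourier coefficient of
$\pi_NH_3^N(z_N(t))-\pi_MH_3^M(z_M(t))$ has variance
$\les M^{-2(\al-a)}+\ind_{\{|n|_\infty>M\}}$. Thus $\pi_NH_3^N(z_N)$ is fast in
$L^p(\PP;L^2([0,T];H^{-\frac32-\varepsilon}))$. The energy inequality for $\I$ now
proves the claim.

Let $\Xi$ be the limit of $\Xi_N$, and take $\theta=\min(\frac\kappa2,\frac\al2-s)$.
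Then $Q\le\|\Xi\|+3\sup_NN^\theta\|\Xi_N-\Xi\|$. The $p$-th moment of the supremum is
$\les\sum_NN^{-p\kappa/2}$, which is finite for large $p$.
\end{proof}

\section{On Gibbs measures}\label{SEC:Gibbs}

In this section, $z_N,\Psi_N,Z_N,V_N,F_N$ are the fields of the setting (G).

\subsection{The variational problem}
Let $\mathbb A_N$ be the space of processes $\Theta(t)=\int_0^t\dot\Theta\,dt'$ in
$E_N$ such that $\dot\Theta$ is progressively measurable for the filtration of $Y_N$
and
\[
\mathcal C(\Theta)=\E\Big[\frac14\|\Theta(1)\|_{L^4}^4
+\frac12\int_0^1\|\dot\Theta\|_{H^\al}^2dt\Big]<\infty .
\]
Note that $\mathbb A_M\subset\mathbb A_N$ for $M\le N$. We use the following case of
the Bou\'e-Dupuis formula \cite{BD}; see \cite[Theorem~7]{Ust} and
\cite[Theorem~2]{BG}. If $\varphi:E_N\to\R$ is Borel, bounded below, and of
polynomial growth, then
\begin{equation}\label{BD}
-\log\E e^{-\varphi(z_N)}=\inf_\Theta\E\Big[\varphi(z_N+\Theta(1))
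+\frac12\int_0^1\|\dot\Theta\|_{H^\al}^2dt\Big],
\end{equation}
where $\dot\Theta$ ranges over the progressively measurable processes that lie almost
surely in $L^2([0,1];E_N)$.

We take $\varphi=f+\mathcal R_N$ with $f$ bounded and Borel. Only
$\Theta\in\mathbb A_N$ then have finite cost. Substitute $\Theta=\Ups-\psi_N$, with
$\psi_N\in\mathbb A_N$ as in \eqref{PsiG}, and write $\Ups_1=\Ups(1)$. Since
$H_3(Y_N(t);t\sigma_N)$ is a martingale,
\[
\E\int_0^1\langle\dot\psi_N,\dot\Ups\rangle_{H^\al}dt
=\E\int_{\T^3}H_3^N(z_N)\Ups_1\,dx .
\]
Expanding $\mathcal R_N(Z_N+\Ups_1)$ and the square, we find that the cost in
\eqref{BD} equals
\[
\mathcal J_N(f,\Ups)=\E f(Z_N+\Ups_1)+\mathcal C(\Ups)
+\E\int_{\T^3}\Big(F_N\Ups_1+\frac32V_N\Ups_1^2+Z_N\Ups_1^3\Big)dx
\]
plus a finite constant that does not depend on $f$ or $\Ups$. This constant cancels
upon normalization. With $\Gamma_N(f)=\inf_{\mathbb A_N}\mathcal J_N(f,\cdot\,)$, we
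get
\begin{equation}\label{Laplace}
\int e^{-f(\pi_Nu)}d\rho_N(u)=e^{\Gamma_N(0)-\Gamma_N(f)},\qquad
\Gamma_N(0)\le\mathcal J_N(0,0)=0.
\end{equation}

Put $P=1+\|\Ups_1\|_{L^4}^4+\|\Ups_1\|_{H^\al}^2$, so that
$\E P\les1+\mathcal C(\Ups)$. Interpolation between $L^2$ and $H^\al$ gives
$\|\Ups_1\|_{H^a}\les P^{\frac14+\frac a{4\al}}$. Let $\nu=\frac34+\frac a{4\al}<1$.
Lemma~\ref{LEM:prod}, with each $f_i$ equal to $\Ups_1$ or $1$, gives
$|\int g\Ups_1^j|\les\|g\|_{\B^{-a}}P^\nu$ for $j=1,2,3$. If $g$ is homogeneous, then
H\"older's inequality and Lemma~\ref{LEM:hom} yield
\begin{equation}\label{sublinear}
\E\Big|\int_{\T^3}g\Ups_1^j\,dx\Big|
\les\|g\|_{L^2(\Omega;H^{-1})}(1+\mathcal C(\Ups))^\nu.
\end{equation}
By Proposition~\ref{PROP:moments} and Young's inequality, we conclude that
\begin{equation}\label{coercive}
\mathcal J_N(f,\Ups)\ge\E f(Z_N+\Ups_1)+\tfrac12\mathcal C(\Ups)-C
\ge\E\Big[f(Z_N+\Ups_1)+\tfrac14\|\Ups_1\|_{H^\al}^2\Big]-C.
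\end{equation}

\subsection{A concentration inequality}
Let $B_R$ be the closed ball of radius $R$ in $H^{\al/2}$. It is compact in $H^r$, so
$\W B_R$ is compact in $\cE$.

\begin{proposition}[Concentration near Gaussian sets]\label{PROP:conc}
For all closed sets $\A\subset\cE$, $R>0$, and $N\in\mathbb N$,
\[
\PP_N(z\notin\A+\W B_R)\le4\,\PP(z\notin\A)+Ce^{-R^2/32}.
\]
\end{proposition}

\begin{proof}
We may assume that $R$ is large. First let $\A_0\subset E_N$ be a closed set that
contains $z_N$ with probability at least $\frac34$. By Minkowski's inequality,
\eqref{densities}, and Lemma~\ref{LEM:conv},
\[
\E\|\Psi_N\|_{H^{\al/2}}^2\les\sum_n\jb n^{-3\al}S^{*3}(n)\les1.
\]
Hence the event $\{z_N\in\A_0,\ \|\Psi_N\|_{H^{\al/2}}\le R/2\}$ has probability at
least $\frac12$. On this event, either $\|\Ups_1\|_{H^\al}>R/2$ or
$Z_N+\Ups_1\in\A_0+B_R$. For $f=\frac{R^2}{16}\ind_{\A_0+B_R}$, the bound
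\eqref{coercive} thus gives $\Gamma_N(f)\ge\frac{R^2}{32}-C$. By \eqref{Laplace},
\begin{equation}\label{lowconc}
\rho_N(\pi_Nu\notin\A_0+B_R)\le\int e^{-f(\pi_Nu)}d\rho_N(u)\le Ce^{-R^2/32}.
\end{equation}

Now write $z\in\cE$ as $z=\W\pi_Nz(0)+z^\perp$. Under both $\PP$ and $\PP_N$, the
path $z^\perp$ is independent of $\pi_Nz(0)$, and its law is the same in the two
cases. Consider the slice $\A_0=\{\phi\in E_N:\W\phi+z^\perp\in\A\}$. By Markov's
inequality, it has Gaussian measure at least $\frac34$, except for $z^\perp$ in a set
of probability at most $4\PP(z\notin\A)$. For all other $z^\perp$, apply
\eqref{lowconc}.
\end{proof}

\subsection{Proof of Theorem~\ref{THM:measure}}
Proposition~\ref{PROP:conc} with $\A$ compact shows that $\PP_N$ is tight on $\cE$.
Hence $\rho_N$ is tight on $H^r$.

Let $f$ be a bounded Lipschitz function of finitely many Fourier coefficients. By
\eqref{coercive} and $\mathcal J_M(f,0)\le\sup f$, the numbers $\Gamma_M(f)$ are
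bounded, and the infimum defining them may be restricted to
$\mathcal C(\Ups)\le C_f$. For such $\Ups\in\mathbb A_M\subset\mathbb A_N$,
\eqref{sublinear} and Proposition~\ref{PROP:moments} give
$|\mathcal J_N(f,\Ups)-\mathcal J_M(f,\Ups)|\les_fM^{-\kappa}$. Therefore
\[
\Gamma_N(f)\le\Gamma_M(f)+C_f'M^{-\kappa}\qquad(N\ge M).
\]
It follows that $\limsup\Gamma_N(f)\le\liminf\Gamma_M(f)$, so $\Gamma_N(f)$
converges. By \eqref{Laplace}, so does $\int e^{-f}d\rho_N$. These integrals
determine a probability measure on $H^r$, so the tight sequence $\rho_N$ converges
weakly. \qed

\section{A priori bounds and stability}\label{SEC:det}

This section is deterministic. We fix $R\ge1$, $z\in\cE$, and $h$ such that
\begin{equation}\label{good}
Q(z)\le R,\qquad h\in B_R,
\end{equation}
and we consider $u_N=u_N(z+\W h)$. The enhanced data set
$\Xi_N=(\Psi_N,Z_N,V_N,F_N)$ is always that of the unshifted path $z$. Put
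\[
v_N=\ind_{[0,T]}\pi_Nu_N-Z_N,\qquad\cN_N(v)=F_N+3V_Nv+3Z_Nv^2+v^3.
\]
On $[0,T]$, we have $H_3^N(\pi_Nu_N)=H_3^N(z_N)+\cN_N(v_N)$. Hence \eqref{mild} gives
\begin{equation}\label{veq}
u_N=z+\W h-\Psi_N-\pi_N\I\cN_N(v_N),\qquad v_N=\pi_N\W h-\pi_N\I\cN_N(v_N).
\end{equation}
Note that $v_N\in X$, since it has finitely many modes and is $C^1$ on $[0,T]$.

\subsection{Nonlinear estimates}
Recall that $X\subset L^4_{t,x}\cap L^4_tH^s_x$. By duality and H\"older's
inequality, $\|v_1v_2v_3\|_{X'}\les\prod_i\|v_i\|_{L^4_{t,x}}$. Applying
Lemma~\ref{LEM:prod} at each time, we also get
\[
\|e^{-\lambda t}Zv_1v_2\|_{X'}\les\|Z\|_{L^4_t\B^{-s}}\sum_{\{i,j\}=\{1,2\}}
\Big\|e^{-\lambda t}\|v_i\|_{L^4_x}\big(\|v_j\|_{L^4_x}+\|v_j\|_{H^s_x}\big)\Big\|_{L^2_t}.
\]
The weight may be placed on either factor. Let $v,v'$ be supported in
$J=[0,t_0]\subset[0,T]$, and let $\lambda\ge0$. The two bounds above and
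Lemma~\ref{LEM:lin}(i) give the tame estimate
\begin{equation}\label{tame}
\|e^{-\lambda t}\ind_J\cN_N(v)\|_{X'}\les R+(R+\|v\|_{L^4_{t_0}})^2\|e^{-\lambda t}v\|_X.
\end{equation}
If $\|v\|_X,\|v'\|_X\le R'$, they also give
\begin{equation}\label{Lip}
\|e^{-\lambda t}\ind_J(\cN_N(v)-\cN_M(v'))\|_{X'}
\les_{R,R'}\|\Xi_N-\Xi_M\|+\|e^{-\lambda t}(v-v')\|_X.
\end{equation}
Put $q=\frac2{1-2b}$. Applying Lemma~\ref{LEM:Gron} and \eqref{tame} to \eqref{veq},
we obtain
\begin{equation}\label{apriori}
\|\ind_{[0,t_0]}v_N\|_X\le CR\exp\big(Ct_0(R+\|v_N\|_{L^4_{t_0}})^q\big),
\qquad0<t_0\le T.
\end{equation}
We use this inequality both for short and for long times.

\subsection{Local bound and stability estimate}

\begin{lemma}[Local bound]\label{LEM:local}
There is $c>0$ such that \eqref{good} and $t_0\le\min(T,cR^{-q})$ imply
$\|\ind_{[0,t_0]}\cN_N(v_N)\|_{X'}\les R^3$ for all $N$.
\end{lemma}

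\begin{proof}
The function $\phi(t)=\|v_N\|_{L^4([0,t]\times\T^3)}$ is continuous and vanishes at
$0$. By Lemma~\ref{LEM:L4} and \eqref{apriori},
$\phi(t)\le C_0R\exp(Ct(R+\phi(t))^q)$. For small $c$, it therefore cannot reach the
value $2C_0R$ on $[0,t_0]$. Then \eqref{apriori} gives
$\|\ind_{[0,t_0]}v_N\|_X\les R$, and we conclude by \eqref{tame} with $\lambda=0$.
\end{proof}

\begin{proposition}[Stability]\label{PROP:stab}
Given $R,R_1\ge1$, there are $M_0$ and $C_1$ with the following property. If
\eqref{good} holds and $\|u_N-z-\W h\|_{L^4_T}\le R_1$ for some $N$, then
\[
\|u_N-u_M\|_\cE\le C_1M^{-\theta}\qquad\text{for all }M_0\le M\le N.
\]
\end{proposition}

\begin{proof}
In this proof, constants may depend on $R$ and $R_1$. On $[0,T]$, we have
$v_N=(u_N-z-\W h)+\pi_N\W h+\Psi_N$, so $\|v_N\|_{L^4_T}\les1$. By \eqref{apriori}
and \eqref{tame},
\[
\|v_N\|_X+\|\cN_N(v_N)\|_{X'}\les1.
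\]
Let $t_0\le T$ be the largest time with $\|v_N-v_M\|_{L^4_{t_0}}\le1$, and let
$J=[0,t_0]$. By \eqref{apriori}, we have $\|\ind_Jv_M\|_X\les1$. On $J$,
\eqref{veq} gives $v_N-v_M=f-\pi_M\I g$, where
\[
f=(\pi_N-\pi_M)\big(\ind_{[0,T]}\W h-\I\cN_N(v_N)\big),\qquad
g=\ind_J\big(\cN_N(v_N)-\cN_M(v_M)\big).
\]
Lemma~\ref{LEM:lin}(ii) gives $\|f\|_X\les M^{s-\al/2}\le M^{-\theta}$. By
\eqref{Lip} and Lemma~\ref{LEM:Gron},
\[
\|\ind_J(v_N-v_M)\|_X+\|g\|_{X'}\les M^{-\theta}.
\]
If $M_0$ is large, Lemma~\ref{LEM:L4} then gives $\|v_N-v_M\|_{L^4_{t_0}}\le\frac12$,
and so $t_0=T$. Finally,
\[
u_M-u_N=\Psi_N-\Psi_M+(\pi_N-\pi_M)\I\cN_N(v_N)+\pi_M\I g.
\]
The difference $\Psi_N-\Psi_M$ and the last term are $O(M^{-\theta})$ in $\cE$. So is
the remaining term, because $(\I,\dt\I)$ maps $X'$ to $C_t\vec H^{\al-s}$ and
$\al-s-r\ge\theta$.
\end{proof}

\section{Global well-posedness and invariance of the Gibbs measure}\label{SEC:global}

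\subsection{Nonlinear smoothing}
We now verify the $L^4$-hypothesis of Proposition~\ref{PROP:stab}. The idea, due to
\cite{BDNY}, is to cut the Duhamel integral into short pieces that have the same law.

\begin{proposition}\label{PROP:smooth}
For every $\eta>0$, there is $R_1$ such that
$\PP_N\big(\|u_N(z)-z\|_{L^4_T}>R_1\big)\le\eta$ for all $N$.
\end{proposition}

\begin{proof}
Let $R$ be large. With $c$ as in Lemma~\ref{LEM:local}, put
$\ell=\lceil TR^q/c\rceil$ and $t_0=T/\ell$. By \eqref{mild},
\[
z-u_N=\sum_{j=0}^{\ell-1}y_j,\qquad
y_j=\pi_N\I\big(\ind_{[jt_0,(j+1)t_0]}H_3^N(\pi_Nu_N)\big).
\]
The function $y_j$ is defined for all times and vanishes for $t\le jt_0$. Hence
$\|y_j\|_{L^4_T}\le\|y_j(jt_0+\cdot\,)\|_{L^4_T}$. By stationarity, the right-hand
side has the same law under $\PP_N$ as $\|y_0\|_{L^4_T}$.

Consider the closed set $\A=\{Q\le R\}\cap\{\|\Psi_N^{t_0}\|_{L^4_T}\le R\}$. By
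Proposition~\ref{PROP:data}, its complement has $\PP$-measure $\les R^{-q-1}$. By
Proposition~\ref{PROP:conc}, the complement of $\A+\W B_R$ has $\PP_N$-measure
$\les R^{-q-1}$. For a path in $\A+\W B_R$, we have, in the notation of
Section~\ref{SEC:det},
\[
y_0=\Psi_N^{t_0}+\pi_N\I\big(\ind_{[0,t_0]}\cN_N(v_N)\big).
\]
Lemmas \ref{LEM:local}, \ref{LEM:lin}, and \ref{LEM:L4} then give
$\|y_0\|_{L^4_T}\le CR^3$. A union bound yields
\[
\PP_N\big(\|u_N-z\|_{L^4_T}>C\ell R^3\big)\les\ell R^{-q-1}\les R^{-1}.
\]
It remains to take $R$ large and $R_1=C\ell R^3$.
\end{proof}

\subsection{Proof of Theorem~\ref{THM:main}}
Let $\PP_\infty$ be the law on $\cE$ of the linear solution with data distributed by
$\rho\otimes\mu_0$. This solution is the sum of $\W z(0)$ and an independent term.
Hence Theorem~\ref{THM:measure} shows that $\PP_N\to\PP_\infty$ weakly.

Fix $\eta>0$. By Propositions \ref{PROP:data} and \ref{PROP:conc}, there is $R$ such
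that $\{Q\le R\}+\W B_R$ has $\PP_N$-measure at least $1-\eta$ for all $N$.
Propositions \ref{PROP:smooth} and \ref{PROP:stab} then provide $M_0$ and $C_1$,
independent of $N$, such that
\begin{equation}\label{key}
\PP_N\big(\|u_N-u_M\|_\cE\le C_1M^{-\theta}\text{ for all }M_0\le M\le N\big)
\ge1-2\eta.
\end{equation}

We first prove convergence. For $M_1\ge M_0$, the set
\[
\big\{z\in\cE:\|u_{M'}(z)-u_M(z)\|_\cE\le2C_1M^{-\theta}
\text{ for all }M_0\le M\le M'\le M_1\big\}
\]
is closed, since each $u_M$ is continuous. By \eqref{key}, it has $\PP_N$-measure at
least $1-2\eta$ for $N\ge M_1$. By the portmanteau theorem, the same bound holds for
$\PP_\infty$. These sets decrease as $M_1\to\infty$, and on their intersection $u_M$
is a Cauchy sequence in $\cE$. Since $\eta$ is arbitrary, $u_M$ converges
$\PP_\infty$-almost surely in $\cE$ to some $u$.

We next prove invariance. Let $\varphi:\vec H^r\to[0,1]$ be $1$-Lipschitz, and let
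$t\in[0,T]$. Under $\PP_N$, the law of $\vec u_N(t)$ is $\rho_N\otimes\mu_0$. Hence
\eqref{key} gives, for $M_0\le M\le N$,
\[
\Big|\int\varphi(\vec u_M(t))\,d\PP_N-\int\varphi\,d(\rho_N\otimes\mu_0)\Big|
\le C_1M^{-\theta}+2\eta.
\]
Let $N\to\infty$, using weak convergence and the continuity of $u_M$. Then let
$M\to\infty$, using dominated convergence, and finally let $\eta\to0$. We obtain
$\int\varphi(\vec u(t))\,d\PP_\infty=\int\varphi\,d(\rho\otimes\mu_0)$. Thus
$\vec u(t)$ has law $\rho\otimes\mu_0$. \qed

\end{document}
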